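# Sparse Approximation in $L_p$ Using the Weak Chebyshev Greedy Algorithm: How Many Iterations Does a Greedy Basis Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak Chebyshev greedy algorithm (WCGA) extends orthogonal matching pursuit to Banach spaces. For a greedy basis of $L_p$, $2<p<\infty$, it is known to reach the best $K$-term error, up to a constant, in $O(K^{2-2/p})$ iterations. Dilworth, Garrigós, Hernández, Kutzarova and Temlyakov asked whether this power can be improved. We show that the exact order over the class of greedy bases is $K(\log K)^{(p-2)/(p-1)}$. This many iterations suffice for every greedy basis, and they are necessary for a suitable one. We also show that $O(K)$ iterations do not suffice for the multivariate Haar basis when $p\ne2$, which answers a question of Temlyakov.

## I. Introduction

Let $\Phi=\{\phi_i\}$ be a normalized basis of the real space $L_p=L_p([0,1]^d)$, $1<p<\infty$. The aim of sparse approximation is to represent $f\in L_p$ by few elements of $\Phi$, with an error comparable to
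$$\sigma_K(f)=\inf\Big\{\Big\|f-\sum_{i\in T}x_i\phi_i\Big\|_p:\ |T|\le K,\ x_i\in\mathbb R\Big\}.$$
The weak Chebyshev greedy algorithm (WCGA) [1] adds one element at a time and then recomputes the best approximation from the chosen elements. It is described in Table I, where $J(u)=|u|^{p-1}\operatorname{sgn}u$ and $\lambda_k=\sup_i|\langle J(r^k),\phi_i\rangle|$. For $p=2$ and $t=1$ it is orthogonal matching pursuit (OMP).

**Table I. The WCGA**

| Step | Operation |
|---|---|
| Input | $\Phi$, $f$, and a weakness parameter $t\in(0,1]$ |
| Initialize | $T^0=\emptyset$ and $r^0=f$; repeat the steps below for $k=1,2,\dots$ |
| Identify | any $i_k$ with $\lvert\langle J(r^{k-1}),\phi_{i_k}\rangle\rvert\ge t\lambda_{k-1}$ |
| Enlarge | $T^k=T^{k-1}\cup\{i_k\}$ |
| Estimate | $\hat f^k=$ best $L_p$ approximation to $f$ from $\operatorname{span}\{\phi_i:i\in T^k\}$ |
| Update | $r^k=f-\hat f^k$ |

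The basic question is how large $k$ must be to guarantee
$$\|r^k\|_p\le A\,\sigma_K(f)\quad\text{for all }f,\tag{1}$$
with $A$ independent of $K$. Under the restricted isometry property, Zhang [2] showed that OMP needs $O(K)$ iterations, and Wang and Shim [3] reduced the number for exact recovery to $\lceil2.8K\rceil$. Both proofs group the missing support indices dyadically and use induction on their number. Livshitz and Temlyakov [4] and Temlyakov [5] carried this method to Banach spaces; see also [7].

A natural class for this question is that of *greedy bases*, for which keeping the $K$ largest coefficients gives error $O(\sigma_K(f))$. For these bases, Dilworth et al. [6] proved (1) with $k=O(K)$ when $p\le2$, and with
$$k=O(K^{2-2/p})\tag{2}$$
when $p>2$. They asked whether the power in (2) can be improved [6, Sec. 1]. Temlyakov has also asked which bases allow $k=O(K)$, and in particular whether the multivariate Haar basis does [8, Sec. 16.3].

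In this paper we show that the sharp replacement for (2) is
$$k\asymp K(\log K)^{\alpha},\qquad \alpha:=\frac{p-2}{p-1}.$$
The upper bound combines the induction of [2], [3] with a maximal inequality for the residuals. The lower bound comes from a run of the algorithm in which a logarithmic peak travels along the residual.

We use the following notation. We put $p'=p/(p-1)$ and $\beta=1-2/p$, so that $\alpha=p'\beta$. The norm $\|\cdot\|$ is that of $L_p$, and $\langle u,v\rangle=\int uv$. For $g=\sum x_i\phi_i$ we write $g_S=\sum_{i\in S}x_i\phi_i$. Constants $C$ may change from line to line. We will repeatedly use the fact that the estimation step is characterized by
$$\langle J(r^k),\phi_i\rangle=0,\qquad i\in T^k.\tag{3}$$

## II. Near-Best Approximation via the WCGA

Our first result bounds the remaining work in terms of the number of missing indices.

**Theorem 1.** *Let $2<p<\infty$, and let $\Phi$ be a normalized unconditional basis of $L_p$ such that, for some $\gamma\ge0$ and all finite nonempty $S$,*
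$$\Big\|\sum_{i\in S}\phi_i\Big\|\le C|S|^{1/p}(\log e|S|)^\gamma.\tag{4}$$
*For every $K\geq1$ there is an integer $c\le C(p,t,\Phi)(\log eK)^{\alpha+p'\gamma}$ with the following property. Let $f\in L_p$, let $g=\sum_{i\in T}x_i\phi_i$ with $|T|\le K$, and put $N^k=|T\setminus T^k|$. Then every run of the WCGA satisfies*
$$\|r^{k+cN^k}\|\le5\|f-g\|,\qquad k\ge0.$$

The proof is given in Section III. A greedy basis is unconditional and democratic, the latter meaning that the left side of (4) depends only on $|S|$, up to constants [9]. Every normalized unconditional basis of $L_p$ has a subsequence equivalent to the unit vector basis of $\ell_p$ [10]. Hence greedy bases satisfy (4) with $\gamma=0$, and taking $k=0$ gives the following.

**Theorem 2.** *Let $2<p<\infty$ and let $\Phi$ be a normalized greedy basis of $L_p$. Then $\|r^k\|\le5\sigma_K(f)$ for all $f$ and all $k\ge C(p,t,\Phi)K(\log eK)^\alpha$.*

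This order cannot be reduced.

**Theorem 3.** *Let $2<p<\infty$. There are a normalized greedy basis of $L_p[0,1]$ and a constant $c_p>0$ with the following property. For every $A\ge1$ and every sufficiently large $K$, there is an $f$ for which the WCGA with $t=1$ satisfies*
$$\|r^k\|>A\,\sigma_K(f)\quad\text{for all }k\le c_pA^{-p}K(\log K)^\alpha.$$

A run with $t=1$ is also a valid run for every smaller $t$. Thus the lower bound applies to all weakness parameters.

The multivariate Haar basis consists of the normalized tensor products of univariate Haar functions. It is unconditional, and for $p>2$ it satisfies (4) with $\gamma=(d-1)(\frac12-\frac1p)$ [11]. This gives the upper bound in the next theorem. The lower bounds are proved in Appendix C.

**Theorem 4.** *Let $d\ge2$ and let $\Phi$ be the multivariate Haar basis.*

1. *If $p>2$, then (1) holds with $A=5$ and $k=O(K(\log eK)^{(d+1)\alpha/2})$. For any fixed $A$, it requires $k\gtrsim K(\log K)^{(d-1)\alpha/2}$.*
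2. *If $1<p<2$, then for any fixed $A$, (1) requires $k\gtrsim K(\log K)^{|\alpha|/2}$.*

**Remark 1 (Why fewer iterations?).** The progress made in one step depends on the curvature $\int|r^k|^{p-2}\phi_{i_{k+1}}^2$. The modulus of smoothness used for (2) amounts to bounding it by $\|r^k\|^{p-2}$ at every step. We show that its average over a run is much smaller.

**Remark 2 (Comparison with [6]).** For $p\le2$, sharp bounds for the multivariate Haar basis were found in [6] after replacing the $L_p$ norm by the Littlewood–Paley norm. That replacement changes the algorithm, whereas Theorem 4 concerns the usual norm. As in [6], our lower bounds place a sparse function next to a small perturbation that attracts the selection rule.

**Remark 3 (Scope).** Theorem 3 describes the worst case over greedy bases, and a particular basis may need fewer iterations. Theorem 4 excludes $k=O(K)$ for all $p\ne2$, but it does not determine the exact power of the logarithm.

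## III. Proof of Theorem 1

### A. Preliminaries

Let $U\ge1$ bound the norms of all coordinate projections. Unconditionality and Khintchine's inequality give
$$\Big\|\sum x_i\phi_i\Big\|\asymp\Big\|\Big(\sum x_i^2\phi_i^2\Big)^{1/2}\Big\|\ge\Big(\sum|x_i|^p\Big)^{1/p}.\tag{5}$$
Put $\epsilon=\|f-g\|$, $\Gamma^k=T\setminus T^k$ and $\eta=1/(4U)$. Since $g_{\Gamma^l}$ is a coordinate projection of $g-\hat f^l$, we have
$$\|g_{\Gamma^l}\|\le U(\|r^l\|+\epsilon),\qquad \sum_{i\in S\cap\Gamma^l}|x_i|\le C|S|^{1/p'}(\|r^l\|+\epsilon).\tag{6}$$

Fix $k$ with $N^k\ge1$. Following [3] and [5], define
$$E_\tau=\min\{\|g_{\Gamma^k\setminus S}\|:\ S\subseteq\Gamma^k,\ |S|\le2^\tau-1\},\qquad\tau\ge0.$$
Let $L\ge1$ be the least integer with $E_L\le\eta E_{L-1}$. Since $E_\tau=0$ for $\tau=\lfloor\log_2N^k\rfloor+1$, this integer exists and $2^{L-1}\le N^k$. By its minimality,
$$E_\tau\le\eta^{\tau-L+1}E_{L-1},\qquad0\le\tau\le L.\tag{7}$$

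### B. Main Idea

We use induction on $N^k$. If $N^k=0$, then $\|r^k\|\le\epsilon$. Otherwise, we will find $k'\le c2^{L-1}$ such that
$$\|r^{k+k'}\|\le5\epsilon\qquad\text{or}\qquad N^{k+k'}\le N^k-2^{L-1}.\tag{8}$$
Residual norms do not increase, so the first alternative finishes the proof. Under the second, the induction hypothesis gives error at most $5\epsilon$ by iteration
$$k+k'+cN^{k+k'}\le k+cN^k.$$
It therefore suffices to prove (8).

### C. Proof of (8)

The new ingredient is the following estimate, proved in Appendix A.

**Proposition 1.** *Under the assumptions of Theorem 1, for all $k\ge0$ and $n\ge1$,*
$$\min_{k\le l<k+n}\lambda_l\le Cn^{-1/p'}(\log en)^{\beta+\gamma}\|r^k\|^{p-1}.$$

Let $S$ attain $E_\tau$, where $1\le\tau\le L$, and let $l\ge k$. By (3) and (6),
$$
\begin{aligned}
\|r^l\|^p&=\langle J(r^l),g_{S\cap\Gamma^l}\rangle+\langle J(r^l),g_{\Gamma^k\setminus S}+f-g\rangle\\
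&\le C\lambda_l2^{\tau/p'}(\|r^l\|+\epsilon)+\|r^l\|^{p-1}(E_\tau+\epsilon).
\end{aligned}
$$
Consequently,
$$\|r^l\|>2(E_\tau+\epsilon)\quad\Longrightarrow\quad\|r^l\|^{p-1}\le C2^{\tau/p'}\lambda_l.\tag{9}$$

Put $b=\lceil C_0(\log eK)^{\alpha+p'\gamma}\rceil$, $k_0=k$ and $k_\tau=k_{\tau-1}+b2^\tau$. Suppose that $\|r^{k_\tau}\|>2(E_\tau+\epsilon)$. Then (9) applies throughout $[k_{\tau-1},k_\tau)$. Since $2^\tau\le2K$, Proposition 1 yields
$$\|r^{k_\tau}\|^{p-1}\le Cb^{-1/p'}(\log 2ebK)^{\beta+\gamma}\|r^{k_{\tau-1}}\|^{p-1}.$$
For $C_0$ large, independently of $K$, the factor on the right is at most $\eta^{p-1}$. In all cases, therefore,
$$\|r^{k_\tau}\|\le\max\{\eta\|r^{k_{\tau-1}}\|,\ 2E_\tau+2\epsilon\}.$$
Starting from $\|r^k\|\le E_0+\epsilon$ and using (7), we obtain
$$\|r^{k_\tau}\|\le2\eta^{\tau-L+1}E_{L-1}+2\epsilon,\qquad0\le\tau\le L.\tag{10}$$

Take $c=4b$ and $k'=k_L-k\le c2^{L-1}$. If the second alternative in (8) fails, at most $2^{L-1}-1$ indices of $\Gamma^k$ have been selected. Hence
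$$E_{L-1}\le\|g_{\Gamma^{k_L}}\|\le U(\|r^{k_L}\|+\epsilon).$$
Now (10) gives $\|r^{k_L}\|\le\frac12(\|r^{k_L}\|+\epsilon)+2\epsilon$, which is the first alternative. ∎

## IV. Proof of Theorem 3

### A. Main Idea

We need a run for which Proposition 1 is sharp. It is constructed in Appendix B.

**Proposition 2.** *Let $p>2$. There is $C_*=C_*(p)$ such that, for every large $N$, there are functions $f_0,\dots,f_N$ and unit vectors $u_1,\dots,u_N$ in $L_p[0,1]$ with the following properties.*

*(a) The map $\mathcal S:\ell_p^N\to L_p$, $\mathcal Sx=\sum x_ju_j$, has a left inverse $\mathcal R:L_p\to\ell_p^N$, and $\|\mathcal S\|,\|\mathcal R\|\le C_*$.*

*(b) We have $\|f_0\|^p\le C_*N$, $f_0-f_m\in\operatorname{span}\{u_1,\dots,u_m\}$, and $\langle J(f_m),u_j\rangle=0$ for $j\le m$.*

*(c) For $m<N$, the number $\langle J(f_m),u_{m+1}\rangle$ is at least $\Lambda_N:=(\log N)^\beta/C_*$, and it exceeds $|\langle J(f_m),u_j\rangle|$ for every $j>m+1$.*

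We place these vectors in an isomorphic image of the Haar basis whose other elements hardly correlate with the $J(f_m)$.

### B. Construction of the Basis

Let $N$ run through the large powers of two. Choose pairwise disjoint dyadic intervals $I_0$, $I_N$, $I_N'$. Let $X_N\cong\ell_p^N$ be spanned by $N$ disjointly supported Haar functions in $I_N'$. Let $Y_N$ be the closed span of the Haar functions supported in $I_N$.

Divide $I_N$ into $M$ equal intervals, where $M\ge2$ is a power of two. Define an isometry $\mathcal E:L_p\to Y_N$ by placing rescaled copies of a function on these intervals with alternating signs. Let $\mathcal E'$ be the corresponding isometry for $L_{p'}$. Then $J\mathcal E=\mathcal E'J$ and $(\mathcal E')^*\mathcal E=I$. Every normalized Haar function $H$ satisfies
$$|\langle\mathcal E'F,H\rangle|\le(2/M)^{1/p'}\|F\|_{p'}.\tag{11}$$
Indeed, the pairing vanishes unless $H$ is supported in at most two of the small intervals, and then Hölder's inequality applies.

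Replace $f_m,u_j,\mathcal S,\mathcal R$ by $\mathcal Ef_m,\mathcal Eu_j,\mathcal E\mathcal S,\mathcal R(\mathcal E')^*$. Properties (a)–(c) are preserved. Since $\mathcal R$ has finite rank, (11) gives, for fixed $N$,
$$\sup_H\|\mathcal RH\|\to0,\qquad\sup_{H,m}|\langle J(f_m),H\rangle|\to0\qquad(M\to\infty).\tag{12}$$

On $X_N\oplus Y_N$ define
$$\Theta(x,y)=(\mathcal Ry,\ \mathcal Sx+y-\mathcal S\mathcal Ry),$$
and let $\Theta$ fix all remaining Haar functions. The identity $\mathcal R\mathcal S=I$ gives $\Theta^2=I$. The blocks have disjoint supports and the Haar basis is unconditional, so $\Theta$ is bounded on $L_p$, uniformly in the choices of $M$.

The basis $\Phi=\{\Theta H/\|\Theta H\|\}$ is therefore equivalent to the Haar basis, which is greedy [12]. Hence $\Phi$ is greedy. It contains all the vectors $u_j$. By (12), we can fix $M=M(N)$ so that
$$|\langle J(f_m),\phi\rangle|\le\Lambda_N/2\quad\text{for all }m\text{ and all }\phi\in\Phi\setminus\{u_1,\dots,u_N\}.\tag{13}$$

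### C. A Slowly Approximated Function

Let $g$ be a sum of $K$ disjointly supported normalized Haar functions in $I_0$. Then $\langle J(g),\phi\rangle$ equals $1$ on these elements and $0$ on the rest of $\Phi$. Put
$$f=g+af_0,\qquad a^{p-1}\Lambda_N=4.$$

We claim that the algorithm selects $u_1,\dots,u_N$ in order, with $r^m=g+af_m$. Suppose this holds through step $m<N$. By disjointness of supports, $J(r^m)=J(g)+a^{p-1}J(f_m)$. By (c), the correlation with $u_{m+1}$ is at least $4$ and exceeds that with every other $u_j$. By (13), all remaining correlations have modulus at most $3$. Thus $u_{m+1}$ is selected, and (b) and (3) identify the next residual.

It follows that
$$\|r^N\|^p\ge K,\qquad\sigma_K(f)^p\le a^pC_*N\le CN(\log N)^{-\alpha}.$$
Let $N$ be the largest power of two for which the last expression is less than $KA^{-p}$. For large $K$ we have $N\ge c_pA^{-p}K(\log K)^\alpha$. ∎

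## V. Conclusion

For $p>2$, the WCGA needs order $K(\log K)^{(p-2)/(p-1)}$ iterations in the worst case over greedy bases of $L_p$. Together with the linear bound of [6] for $p\le2$, this determines the order for all $1<p<\infty$. In particular, optimality of thresholding does not imply that $O(K)$ iterations of the WCGA suffice. For the multivariate Haar basis with $p>2$, the count is $K$ times an unbounded but at most polylogarithmic factor.

## Appendix A: Proof of Proposition 1

Let $\lambda$ denote the minimum. We may assume that $\lambda>0$ and $\|r^k\|=1$. By (3), the indices $i_{k+1},\dots,i_{k+n}$ are then distinct.

**Lemma 1.** *The function $r^*=\max_{k\le l<k+n}|r^l|$ satisfies $\|r^*\|\le C(\log en)^{2/p}$.*

*Proof.* Convexity of $|x|^{p/2}$ gives, for real $x,y$,
$$|x|^p-|y|^p-\big(|x|^{p/2}-|y|^{p/2}\big)^2=2|y|^{p/2}\big(|x|^{p/2}-|y|^{p/2}\big)\ge pJ(y)(x-y).$$
Take $x=r^l$ and $y=r^{l'}$ with $l\le l'$, and integrate. The right side vanishes by (3). Hence $Z_l=|r^l|^{p/2}$ satisfies
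$$\|Z_l-Z_{l'}\|_2^2\le\|r^l\|^p-\|r^{l'}\|^p.\tag{A.1}$$

We now use the chaining argument of Rademacher and Menshov [13]. The binary expansion of $l-k$ writes $Z_l-Z_k$ as a sum of increments over dyadic time intervals, with at most one from each of $\lceil\log_2n\rceil$ levels. By (A.1), the squared $L_2$ norms of the increments on one level sum to at most $1$. Their pointwise maximum therefore has $L_2$ norm at most $1$. Thus $\|\max_lZ_l\|_2\le1+\lceil\log_2n\rceil$. ∎

Put $q_l=\int|r^l|^{p-2}\phi_{i_{l+1}}^2$ and $\Lambda=(\log en)^{\beta+\gamma}$. Hölder's inequality, Lemma 1, (4) and (5) give
$$\sum_{l=k}^{k+n-1}q_l\le\|r^*\|^{p-2}\Big\|\sum_{l=k}^{k+n-1}\phi_{i_{l+1}}^2\Big\|_{p/2}\le Cn^{2/p}\Lambda^2.$$
For $a>0$, compare $r^{l+1}$ with $r^l\pm a\phi_{i_{l+1}}$. Taylor's formula gives
$$\|r^{l+1}\|^p\le\|r^l\|^p-pta\lambda+C(a^2q_l+a^p).$$
Summing over $l$, we get $ptna\lambda\le1+Ca^2n^{2/p}\Lambda^2+Cna^p$. The choice $a=n^{-1/p}/\Lambda$ proves the proposition. ∎

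## Appendix B: Proof of Proposition 2

We adapt the moving logarithm in Menshov's example, which shows that the Rademacher–Menshov inequality is sharp [13]. Its nonlinear version satisfies (3) only approximately, and we correct the error with a Hilbert space component.

We choose a large $L_0$, then a small $\varepsilon>0$, and finally a large $N$. Constants $C$ and implied constants depend only on $p$. Constants $C_1$ may also depend on $L_0$. Put
$$n=2N,\qquad\mu=\varepsilon/n,\qquad\theta=e^{-\mu}.$$

On $\mathbb Z_n$ with counting measure, let $|k|$ be the distance to $0$, $\langle k\rangle=1+|k|$, and $\Delta u(k)=u(k+1)-u(k)$. Write
$$\hat u(\nu)=\sum_ku(k)e^{-2\pi i\nu k/n},\qquad d_\nu=|e^{2\pi i\nu/n}-1|,\qquad L_\nu=L_0+\log|\nu|\quad(\nu\ne0).$$
We use the Marcinkiewicz multiplier theorem, transferred to $\mathbb Z_n$ [14]: a convolution whose symbol satisfies $|m(\nu)|+\langle\nu\rangle|\Delta m(\nu)|\le M$ has norm at most $CM$ on $\ell_p(\mathbb Z_n)$.

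### A. The Peak

Define a real even function $V$ by $\hat V(0)=0$ and $\hat V(\nu)=\pi/d_\nu$ otherwise. Then
$$V(k)-V(k+1)=\frac\pi n\sum_{\nu=1}^{n-1}\sin\frac{\pi\nu(2k+1)}n=\frac\pi n\cot\frac{\pi(2k+1)}{2n}.$$
Since $V$ has mean zero, it follows that
$$V(k)=\log\frac n{\langle k\rangle}+O(1),\qquad|\Delta^jV(k)|\le C\langle k\rangle^{-j}\quad(1\le j\le3).\tag{B.1}$$
In particular, $L_0+V\ge1$ for large $L_0$.

**Lemma 2.** *Let $0<a<2$, and let $H$ be a smooth real function on $[1,\infty)$ with $|H^{(j)}(L)|\le CL^{a-j}$ for $1\le j\le3$. Put $m_H(\nu)=\frac{d_\nu}{\pi}\widehat{H(L_0+V)}(\nu)$. There are numbers $\xi_\nu=O(1)$, independent of $H$, such that*
$$m_H(\nu)=H'(L_\nu)+\xi_\nu H''(L_\nu)+O(L_\nu^{a-3}),\qquad1\le\nu\le n/2.$$
*Moreover, $|\Delta m_H(\nu)|\le CL_\nu^{a-1}/\nu$ for $1\le\nu<n/2$.*

*Proof.* Put $R=n/\nu\asymp1/d_\nu$ and $L=L_\nu$. Call $u$ *admissible* if
$$|\Delta^ju(k)|\le C\langle k\rangle^{-j}\big[(R/\langle k\rangle)^{1/2}+(\langle k\rangle/R)^{3/2}\big],\qquad0\le j\le3.$$
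Let $\zeta$ be a smooth cutoff at scale $R$, equal to $1$ for $|k|\le R/8$ and to $0$ for $|k|\ge R/4$. For admissible $u$ we have $\|\zeta u\|_1\le CR$ and $\|\Delta^3((1-\zeta)u)\|_1\le CR^{-2}$. Therefore
$$|\hat u(\nu)|\le CR+Cd_\nu^{-3}R^{-2}\le CR.\tag{B.2}$$

Let $Y=V-\log\nu=\log(R/\langle k\rangle)+O(1)$. Suppose that $E$ and its first three derivatives are $O((1+|y|)^6)$ for $y\ge1-L$. By (B.1) and the chain and product rules for differences, both $E(Y)$ and $\nu(e^{-2\pi ik/n}-1)E(Y)$ are admissible.

This applies to $E(y)=y$, to $E(y)=y^2/2$, and to
$$E(y)=L^{3-a}\big[H(L+y)-H(L)-H'(L)y-\tfrac12H''(L)y^2\big].$$
For the last function, use $L/(L+y)\le1+|y|$ to bound $E'''$, and then integrate.

Since $L_0+V=L+Y$, the expansion follows from (B.2), with $\xi_\nu=\frac{d_\nu}{2\pi}\widehat{Y^2}(\nu)$. The second type of admissible function shows that the Fourier coefficients of $H(L_0+V)$ at $\nu$ and $\nu+1$ differ by $O(L^{a-1}R/\nu)$. Together with $|d_{\nu+1}-d_\nu|\le Cd_\nu/\nu$, this proves the last assertion. ∎

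Define
$$W(L)=L-\frac12\int_1^Lx^{-2\beta}dx,\qquad h=W^{2/p},\qquad\chi=h^{p-1}=W^{2/p'}.$$
Then $W(L)\asymp L$. Lemma 2 applies to $h$ with $a=1-\beta$ and to $\chi$ with $a=1+\beta$. For large $L_0$ and $\nu\neq0$ it gives $m_h(\nu)\asymp L_\nu^{-\beta}$ and
$$m_h(\nu)m_\chi(\nu)=(h'\chi')(L_\nu)+\xi_{|\nu|}(h'\chi')'(L_\nu)+O(L_\nu^{-2}),\tag{B.3}$$
where $(h'\chi')(L)=\frac4{pp'}\big(1-\frac12L^{-2\beta}\big)^2$.

The peak is $\rho=h(L_0+V)$, and its translates are $\rho_m=\rho(\cdot-m)$. We have
$$\langle J(\rho_m),\rho_l\rangle=\kappa(m-l),\qquad\kappa:=J(\rho)*\rho.$$
Put $\omega=4\pi^2/(pp')$ and define $\delta_\nu$ by $d_\nu^2\hat\kappa(\nu)=\omega(1-\delta_\nu)$. Thus $\delta_0=1$. Since $0<2\beta<2$, (B.3) shows that for large $L_0$,
$$\tfrac12L_\nu^{-2\beta}\le\delta_\nu\le2L_\nu^{-2\beta}\le1,\qquad\nu\ne0.\tag{B.4}$$
As $\rho>0$, it follows that $\hat\kappa\ge0$ everywhere. Also, $\|\rho\|_1\le CnL_0^{1-\beta}$ and $\kappa(0)\le CnL_0^2$ by (B.1).

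### B. A Triangular Change of Variables

Put
$$a_j=-\frac\beta j\Big(L_0+\log\frac nj\Big)^{\beta-1}\quad(1\le j<n),\qquad s_k=\sum_{j=0}^ka_j,$$
where $a_0$ is chosen so that $s_{n-1}=L_0^\beta$. For $j\ge1$, the sequence $|a_j|$ decreases, while $j|a_j|$ increases and is at most $L_0^{\beta-1}\le1$. The $s_k$ are positive and decreasing. Comparison with an integral gives
$$s_k=\Big(L_0+\log\frac n{k+1}\Big)^\beta+O(1).\tag{B.5}$$

Regard $x\in\mathbb R^N$ as a function on $\mathbb Z_n=\{1,\dots,n\}$ that vanishes beyond $N$. Define
$$(\mathcal Ax)_l=\sum_{j\ge l}a_{j-l}x_j,\qquad(\mathcal Cx)_l=\sum_ja_{(j-l)\bmod n}\,x_j,\qquad\mathcal P_\theta y=\sum_ly_l(\rho_{l-1}-\theta\rho_l).$$
The entries of $\mathcal A-\mathcal C$ are bounded in modulus by $L_0^{\beta-1}/(j+n-l)$. Hilbert's inequality therefore gives
$$\|\mathcal A-\mathcal C\|\le CL_0^{\beta-1}\quad\text{on }\ell_2\text{ and on }\ell_p.\tag{B.6}$$

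The convolution $\mathcal C$ has symbol $m_{\mathcal C}(\nu)=\sum_ja_jz^j$, where $z=e^{2\pi i\nu/n}$. We have $m_{\mathcal C}(0)=L_0^\beta$ and
$$m_{\mathcal C}(\nu)=L_\nu^\beta+O(1),\qquad|\Delta m_{\mathcal C}(\nu)|\le C/\nu,\qquad1\le\nu\le n/2.\tag{B.7}$$
For the first estimate, take $k=\lfloor n/\nu\rfloor-1$ and write
$$m_{\mathcal C}(\nu)=s_k+\sum_{1\le j\le k}a_j(z^j-1)+\sum_{j>k}a_jz^j.$$
The first sum is $O(k|z-1|)=O(1)$, and the second is $O(1)$ by Abel summation. Now apply (B.5). The difference estimate follows by integrating $|\sum_jja_jz^j|\le C/|1-z|$, which also comes from Abel summation.

**Lemma 3.** *The operator $\mathcal T=\mathcal P_1\mathcal C:\ell_p^N\to\ell_p(\mathbb Z_n)$ has norm at most $C$ and a left inverse of norm at most $C$. Furthermore,*
$$\|\mathcal P_\theta\mathcal A-\mathcal T\|\le C(L_0^{-1}+\varepsilon L_0).$$

*Proof.* The symbol of $\mathcal P_1$ is $\pi ie^{\pi i\nu/n}m_h(\nu)$ for $0<\nu<n$, and it vanishes at $0$. Lemma 2, (B.7) and the multiplier theorem give $\|\mathcal P_1\|\le CL_0^{-\beta}$ and $\|\mathcal T\|\le C$.

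Away from $0$, the symbol of $\mathcal T$ has modulus comparable to $1$. Its reciprocal, set to zero at $0$, is thus also a bounded multiplier. This multiplier recovers $x$ minus its mean from $\mathcal Tx$. Subtracting the average over $\{N+1,\dots,n\}$ then recovers $x$.

Finally,
$$(\mathcal P_\theta\mathcal A-\mathcal T)x=\mathcal P_\theta(\mathcal A-\mathcal C)x+(1-\theta)\,\rho*\mathcal Cx.$$
Since $\|\mathcal P_\theta\|\le CL_0^{-\beta}+\mu\|\rho\|_1$, the first operator has norm at most $C(L_0^{-1}+\varepsilon)$ by (B.6). The kernel of the second has $\ell_1$ norm at most $\mu(\sum_\nu|\hat\rho\,m_{\mathcal C}|^2)^{1/2}\le C\varepsilon L_0$. Here we used that $|\hat\rho\,m_{\mathcal C}|$ is at most $Cn/|\nu|$ for $\nu\ne0$ and at most $CnL_0$ for $\nu=0$. ∎

### C. The Hilbert Space Correction

Put $B=\omega/(2\sinh\mu)$ and $G(s)=B\theta^{|s|}-\kappa(s)$ for $|s|\le N$.

**Lemma 4.** *For small $\varepsilon$, we have $G(0)\ge n$, and there are $v_0,\dots,v_N\in\ell_2^{N+1}$ with $\langle v_m,v_l\rangle=G(m-l)$. They satisfy*
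$$\Big\|\sum_{l=1}^N(\mathcal Ax)_l(v_{l-1}-\theta v_l)\Big\|_2\le C_1\|x\|_2.$$

*Proof.* Put $Q(y)=\frac\omega n\sum_\nu\delta_\nu|\hat y(\nu)|^2$. By (B.4), $\sum_\nu\delta_\nu^{-1}\langle\nu\rangle^{-2}\le C_1$. The Cauchy–Schwarz inequality therefore gives
$$\langle u,y\rangle^2\le C_1nQ(y)\quad\text{whenever }|\hat u(\nu)|\le Cn/\langle\nu\rangle\text{ for all }\nu.\tag{B.8}$$
This applies to every $u$ with bounded supremum and total variation. It also applies to $u(l)=\kappa(l)-\kappa(l-1)$, because $0\le d_\nu^2\hat\kappa(\nu)\le\omega$.

For $y$ supported in $\{1,\dots,N\}$, (B.8) yields
$$
\begin{aligned}
Q_\theta(y):=\sum_{l,l'}\theta^{|l-l'|}y_ly_{l'}
&=\Big(\sum_l\theta^{l-1}y_l\Big)^2+(1-\theta^2)\sum_{j=2}^N\Big(\sum_{l\ge j}\theta^{l-j}y_l\Big)^2\\
&\le C_1nQ(y).
\end{aligned}\tag{B.9}
$$

Write a vector of $\mathbb R^{N+1}$ as $we_0+\sum_{l=1}^Ny_l(e_l-e_{l-1})$. The quadratic form of the matrix $(G(m-l))$ at this vector equals
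$$w^2G(0)+2w\sum_ly_l\big(G(l)-G(l-1)\big)+Q(y)-\omega\tanh(\mu/2)Q_\theta(y).\tag{B.10}$$
Indeed, the second differences of $B\theta^{|s|}$ contribute $\omega\|y\|_2^2-\omega\tanh(\mu/2)Q_\theta(y)$. Those of $\kappa$ contribute $\omega\|y\|_2^2-Q(y)$, which is subtracted.

Since $B(1-\theta)\le\omega/2$, (B.8) applies to the middle sum in (B.10). With (B.9), the form is at least
$$w^2n\Big(\frac\omega{3\varepsilon}-C_1\Big)-C_1|w|\sqrt{nQ(y)}+(1-C_1\varepsilon)Q(y).$$
For small $\varepsilon$ this is nonnegative, and $G(0)\ge n$. Hence the vectors $v_m$ exist.

Now write $v_{l-1}-\theta v_l=(v_{l-1}-v_l)+(1-\theta)v_l$. From (B.10) with $w=0$, from $\hat\kappa\ge0$, and from (B.9), we get
$$\Big\|\sum_ly_l(v_{l-1}-\theta v_l)\Big\|_2^2\le2Q(y)+2\mu^2BQ_\theta(y)\le C_1Q(y).$$
By (B.4) and (B.7), $\delta_\nu|m_{\mathcal C}(\nu)|^2\le C_1$. Together with (B.6) and $\delta_\nu\le1$, this gives $Q(\mathcal Ax)\le C_1\|x\|_2^2$. ∎

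### D. Verification of (a)–(c)

Embed $\ell_p(\mathbb Z_n)\oplus_p\ell_2^{N+1}$ isometrically in $L_p[0,1]$, using step functions on one half of the interval and Gaussian variables on the other. The first summand is the range of a norm-one projection that annihilates the second.

The pairing $\langle J(z),z'\rangle$ is the derivative of $\|\cdot\|^p/p$ at $z$ in the direction $z'$, so it can be computed in the direct sum. The vectors $z_m=(\rho_m,\ G(0)^{-\beta/2}v_m)$ therefore satisfy
$$\langle J(z_m),z_l\rangle=\kappa(m-l)+G(m-l)=B\theta^{|m-l|}.\tag{B.11}$$
With $\psi_0=0$, define
$$f_m=\theta^mz_m,\qquad D_l=z_{l-1}-\theta z_l,\qquad\psi_j=\sum_{l=1}^ja_{j-l}D_l,$$
$$\tilde u_j=\psi_j-\tfrac12\psi_{j-1},\qquad u_j=\tilde u_j/\|\tilde u_j\|.$$

*1) Proof of (a).* The first component of $\sum x_j\psi_j$ is $\mathcal P_\theta\mathcal Ax$. By Lemma 3 and a Neumann series, this operator is bounded and has a bounded left inverse. By Lemma 4, the second component has norm at most
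$$C_1n^{-\beta/2}\|x\|_2\le C_1\|x\|_p.\tag{B.12}$$
Passing to the $\tilde u_j$ composes the map with $I-\frac12(\text{shift})$. This operator and its inverse have norm at most $2$. Normalization then involves only factors bounded above and below.

*2) Proof of (b).* We have $\|f_0\|^p=B\le CN/\varepsilon$ and $f_{l-1}-f_l=\theta^{l-1}D_l$. By triangularity, $u_1,\dots,u_m$ and $D_1,\dots,D_m$ have the same span. Orthogonality follows from (B.11), which gives
$$\langle J(z_m),D_l\rangle=\begin{cases}0,&l\le m,\\ \omega\theta^{l-m},&l>m.\end{cases}\tag{B.13}$$

*3) Proof of (c).* By (B.13) and Abel summation, for $k\geq0$,
$$\langle J(z_m),\psi_{m+1+k}\rangle=\omega\theta\Big(s_k-(1-\theta)\sum_{j<k}\theta^{k-1-j}s_j\Big).$$
The subtracted term lies in $[0,\varepsilon s_0]$, and $|s_k-\frac12s_{k-1}|\le\frac12s_0$ for $k\ge1$. Hence
$$\langle J(z_m),\tilde u_{m+1}\rangle=\omega\theta s_0,\qquad|\langle J(z_m),\tilde u_j\rangle|\le(\tfrac12+\varepsilon)\omega\theta s_0\quad(j>m+1).\tag{B.14}$$

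It remains to check that normalization preserves this gap. Since $\mathcal T$ is a convolution, the numbers $\tau_1=\|\mathcal Te_j\|$ and $\tau_2=\|\mathcal Te_j-\frac12\mathcal Te_{j-1}\|$ do not depend on $j$. Lemma 3 gives $\tau_1\asymp1$ and $\|\mathcal Te_j-\mathcal Te_{j-1}\|\ge1/C$. Uniform convexity of $\ell_p$ then gives $\tau_2\ge(\frac12+c')\tau_1$, where $c'>0$ depends only on $p$.

By Lemma 3 and (B.12), $\|\tilde u_1\|$ differs from $\tau_1$, and $\|\tilde u_j\|$ for $j\geq2$ differs from $\tau_2$, by at most
$$C(L_0^{-1}+\varepsilon L_0)+C_1n^{-\beta/2}.$$
Our order of choosing the parameters makes this as small as we wish. Thus $(\frac12+\varepsilon)\|\tilde u_{m+1}\|<\|\tilde u_j\|$ for all $j>m+1$, and the gap in (B.14) persists.

Finally, $J(f_m)=\theta^{m(p-1)}J(z_m)$ with $\theta^m\ge e^{-\varepsilon}$, and $s_0\ge\frac12(\log N)^\beta$ by (B.5). This proves (c). Since $L_0$ and $\varepsilon$ depend only on $p$, so does $C_*$. ∎

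## Appendix C: Proof of the Lower Bounds in Theorem 4

Take $t=1$ and $f=g+h$. The function $g$ has at most $K$ terms, is supported in $\{x_1<\frac12\}$, and satisfies
$$|\langle J(g),\phi\rangle|\le1\quad\text{for all }\phi\in\Phi.\tag{C.1}$$
The function $h$ is $b$ times a sum of $M$ basis elements supported in $I_0\times[0,1]^{d-1}$, where $I_0$ is a dyadic interval with left endpoint $\frac12$. We will choose $b$ so that
$$\|h'\|^p\ge2bM\quad\text{whenever }h'\text{ shares at least half of the nonzero coefficients of }h.\tag{C.2}$$

Shrinking $I_0$ does not change the norms of $h$ and its subsums. Let $D\ge\max\{2,\|h\|^{p(p-1)}\}$ be a power of two, and put $I_k=[\frac12,\frac12+D^k|I_0|)$. Take $I_0$ so short that $I_M\subseteq[\frac12,1)$.

Suppose that the first $k\le M/2$ selected elements are supported in $I_k\times[0,1]^{d-1}$. Then $r^k=g+h^k$, where $h^k$ is supported in the same strip and $\|h^k\|\le\|h\|$. By (3), $\|h^k\|^p=\langle J(h^k),h\rangle$, so (C.2) gives $\lambda_k\ge2$. By (C.1), the next selected element $\phi$ satisfies
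$$1\le|\langle J(h^k),\phi\rangle|\le\|h\|^{p-1}\big(|I\cap I_k|/|I|\big)^{1/p},$$
where $I$ is the support of its first factor. Hence $I\subseteq I_{k+1}$. By induction,
$$\|r^k\|\ge\|g\|\quad(k\le M/2),\qquad\text{while}\qquad\sigma_K(f)\le\|h\|.\tag{C.3}$$

*1) The case $p>2$.* Let $g$ be a sum of $K$ disjointly supported basis elements. Then (C.1) holds and $\|g\|^p=K$.

For $h$, use all dyadic rectangles in the strip $I_0\times[0,1]^{d-1}$ of relative volume $2^{-L}$. They have $m\asymp L^{d-1}$ shapes, and $M=m2^L$. Every subsum with at least $M/2$ terms has norm comparable to $bm^{1/2}2^{L/p}$. The upper estimate follows from (5), and the lower one from comparison with the $L_2$ norm on the strip.

By unconditionality, (C.2) holds with $b=Cm^{-\alpha/2}$, and then $\|h\|^p\le C'Mm^{-\alpha/2}$. Choose the largest $L$ for which this bound is less than $KA^{-p}$. Then $M\gtrsim K(\log K)^{(d-1)\alpha/2}$, and (C.3) gives the claim.

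*2) The case $p<2$.* For $h$, use $M$ disjointly supported elements. Then (C.2) holds with a large constant $b$, and $\|h\|^p=b^pM$.

Let $L$ be the largest integer with $(L+1)2^L\le K$, and let $\varrho_0,\varrho_1,\dots$ be the Rademacher functions. On $\{x_1<\frac12\}$ put
$$g=b'2^{(L+1)/p}S,\qquad S=\sum_{l=0}^L\varrho_l(2x_1)\varrho_{L-l}(x_2).$$
This function has $(L+1)2^L$ terms. By symmetry, $\langle J(g),\phi\rangle=0$ if $\phi$ is constant in $x_1$ on $[0,\frac12)$ or is constant in $x_2$. The pairing also vanishes if $\phi$ depends on any of $x_3,\dots,x_d$.

Any other $\phi$ is a multiple of $\varrho_i(2x_1)\varrho_j(x_2)$ on a rectangle of volume $2^{-i-j-1}$. Put $s=i+j-L$, and condition on the Rademacher functions up to levels $i$ and $j$ in the two variables. If $s<0$, all terms of $S$ remain independent random signs, so the pairing is zero.

If $s\ge0$, at least $(L-s)_+$ terms remain independent random signs, and the rest are fixed. Changing the sign of $\varrho_i(2x_1)$ changes the fixed part by at most $2$. Now $|J(y+2)-J(y)|\le C(1+|y|)^{p-2}$, and a sum of $q$ independent signs takes each value with probability at most $C(1+q)^{-1/2}$. The conditional mean of $J(S)$ therefore changes by at most $C(1+(L-s)_+)^{(p-2)/2}$. It follows that
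$$|\langle J(g),\phi\rangle|\le C(b')^{p-1}2^{-s/p'}\big(1+(L-s)_+\big)^{(p-2)/2}\le C(b')^{p-1}L^{(p-2)/2}.$$

Thus (C.1) holds when $b'$ is a small multiple of $L^{|\alpha|/2}$. Khintchine's inequality then gives $\|g\|^p\asymp K(\log K)^{|\alpha|/2}$. Taking $M$ to be a small multiple of $A^{-p}\|g\|^p$ and applying (C.3) completes the proof. ∎
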